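\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\lists}{\mathtt{lists}}
\DeclareMathOperator{\concat}{\mathtt{concat}}
\DeclareMathOperator{\hd}{\mathtt{hd}}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\ter}{ter}
\newcommand{\ws}{\mathbf w}
\newcommand{\us}{\mathbf u}
\newcommand{\W}{\mathcal W}

\title{Finite codes that do not preserve primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a code with $n$ elements and combinatorial rank $r$. We show that the primitive lists over $X$ whose concatenation is a power with exponent at least $n-r+2$ form at most $n$ conjugacy classes, and we determine exactly which sets of classes occur. The threshold $n-r+2$ is optimal for all $2\le r\le n$. The case $n=2$ is the known characterization of binary codes that do not preserve primitivity. We also answer a question of Saarela on injective morphisms, and a question of Karhum\"aki and Ma\v nuch on disjoint factorizations of bi-infinite words.
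\end{abstract}

\section{Introduction}

The words $x=\mathtt{aa}$, $y=\mathtt{baab}$ and $t=\mathtt{cbaabc}$ form a code in which $x$, $x\cdot y$ and $y\cdot t$ are squares. Up to rotation, no other primitive sequence of these words yields a proper power. The code $\{\mathtt{aa},\mathtt{ab},\mathtt{ba}\}$ behaves differently, since $\mathtt{ba}\cdot(\mathtt{aa})^k\cdot\mathtt{ab}\cdot(\mathtt{aa})^{k+1}$ is a square for every $k$. The reason is that the second code is built from only two words. We show that each unit by which the rank falls short of the size of a code frees at most one exponent, and we give a full description of what can happen for all the higher exponents.

For two words the situation is well understood. After the work of Lyndon and Sch\"utzenberger \cite{LS} and of Lentin and Sch\"utzenberger \cite{lentin}, the answer was obtained by Spehner \cite{spehner} and by Barbin-Le Rest and Le Rest \cite{lerest}. Holub, Ra\v ska and Starosta \cite{HRS} gave a new, formally verified proof. Their main theorem says that a binary code $\{x,y\}$ admits at most one conjugacy class of primitive lists of length at least two with imprimitive concatenation, and that $x$ or $y$ occurs in such a list exactly once.

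Much less is known about either half of this statement for larger codes. As for the shape of the list, Saarela \cite{saarela} proved that if no letter occurs exactly once in a primitive word $w$, then every injective image of $w$ has exponent less than $\abs w$. For even $n$ he reached the exponent $n-1$ over $n$ letters, and he asked whether there is a bound depending only on the alphabet, leaving this open already for three letters. As for the number of lists, Karhum\"aki, Ma\v nuch and Plandowski \cite{KMP} proved that if the rank of $X$ equals its size, then the bi-infinite words with two $X$-factorizations are periodic and finite in number.

We extend the whole binary theorem to all finite codes, with optimal constants (Theorems \ref{th:main} and \ref{th:converse}). In particular, the best bound in Saarela's question is $n-1$ for every $n\ge2$. The method also shows that a set of size $n$ and rank $r$ admits, up to shift, at most $n$ bi-infinite words with $n-r+2$ pairwise disjoint factorizations, and that all of them are periodic (Theorem \ref{th:biinfinite}). The periodicity was asked about by Karhum\"aki and Ma\v nuch \cite{KM}, who proved it for three factorizations over a prefix code.

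The closest earlier work in terms of method comes from free groups. Louder and Wilton \cite{LWstack} introduced \emph{stackings}, which are orders on the positions of a cyclic word compatible with its letters (see also Helfer and Wise \cite{HW}), and used them to prove their dependence theorem \cite{LW}. We take from \cite{LW} the idea of identifying the edges of a graph in the order given by a stacking while counting the identifications. For a single cyclic word, our key Theorem~\ref{th:edge} is essentially their theorem restricted to positive words, so the answer to Saarela's question could also be extracted from their work. Shomroni \cite{shomroni}, partly with Ta Shma, recently recast the argument in terms of polymatroids and extended it from one cycle to one connected graph. To count lists, however, we must treat many unrelated cyclic words at once, and a single stacking does not suffice for that. Our main new tool, Lemma~\ref{lem:slide}, allows the cyclic words to slide through each other.

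The proofs use only the textbook facts collected in the Appendix. Unlike those of \cite{HRS}, they have not been checked by a proof assistant.

\section{Basic facts and notation}

We keep the notation of \cite{HRS}. Words are taken over a finite alphabet $\Sigma$, and $X$ is always a nonempty finite set of nonempty words. Finite sequences of elements of $X$ are called \emph{lists}; they are written in boldface and form the set $\lists X$. The first entry of a list $\ws$ is $\hd\ws$, the product of its entries is $\concat\ws$, and $\gen X$ is the set of all such products. The set $X$ is a \emph{code} if $\concat$ is injective on $\lists X$.

A nonempty word is \emph{primitive} if it is not a power of a shorter one. Every nonempty word can be written uniquely as $z^\ell$ with $z$ primitive, and $\ell$ is its \emph{exponent}. Words of the form $uv$ and $vu$ are \emph{conjugate}. These notions apply to lists too, seen as words over the alphabet $X$.

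The (combinatorial) \emph{rank} of $X$ is the least size of a set $Y$ with $X\subseteq\gen Y$. We write $n$ for the size of $X$, $r$ for its rank, and
\[ d=n-r \]
for its \emph{defect}. The rank is at most the number of letters used in $X$, and at least the dimension of the space spanned by the Parikh vectors of the words of $X$. A code with $n\ge2$ has $r\ge2$. In particular, a binary code has defect zero.

The \emph{shift} $\tau$ deletes the first letter of a right infinite word. Such a word is \emph{periodic} if it has the form $z^\omega=zzz\cdots$. The shift permutes the periodic words, and the \emph{orbit} of $z^\omega$ has $\abs z$ elements if $z$ is primitive.

\section{Main theorem}

\begin{definition}
An \emph{$\ell$-witness} of $X$ is a primitive list $\ws\in\lists X$ such that the exponent of $\concat\ws$ is at least $\ell$.
\end{definition}

We allow witnesses of length one. Thus $X$ is primitivity preserving in the sense of \cite{HRS} if and only if it has no $2$-witness of length at least two.

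\begin{definition}
A finite set of lists is \emph{triangular} if it can be enumerated as $\ws_1,\dots,\ws_m$ so that, for each $i$, some $x_i$ occurs exactly once in $\ws_i$ and does not occur in any of $\ws_1,\dots,\ws_{i-1}$.
\end{definition}

Equivalently, every nonempty subset has an entry that occurs exactly once in all its lists taken together. In one direction, take $x_i$ for the largest index $i$ in the subset. In the other, put the list containing such an entry last, and continue with the remaining lists.

\begin{theorem}\label{th:main}
Let $X$ be a code of size $n$ and rank $r$. Let $\W$ contain one list from each conjugacy class of $(n-r+2)$-witnesses of $X$. Then $\W$ is finite and triangular. In particular,
\begin{itemize}
\item every list in $\W$ has an entry that occurs in it exactly once;
\item $\W$ contains at most $n$ lists, and at most $n-1$ of length at least two.
\end{itemize}
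\end{theorem}

\begin{proof}
Let $\W'$ be a nonempty finite subset of $\W$. We need an element of $X$ with exactly one occurrence in $\W'$. Lemma \ref{lem:family} translates this into a statement about edges of a graph, and Theorem \ref{th:edge} proves that statement. Hence every finite subset of $\W$ is triangular.

The elements $x_1,\dots,x_m$ of a triangular set are distinct, so $m\le n$. It follows that $\W$ itself is finite and triangular. If $m=n$, then $\ws_1$ avoids $x_2,\dots,x_n$, and so $\ws_1=[x_1]$. \qed
\end{proof}

For a code of defect zero, the theorem covers all primitive lists with imprimitive concatenation. For an arbitrary code with $n\ge 2$, it covers at least all exponents from $n$ on. Let us check that the case $n=2$ gives all of \cite[Theorem~1]{HRS}.

\begin{corollary}
Let $\{x,y\}$ be a binary code that is not primitivity preserving. Its $2$-witnesses of length at least two are exactly the conjugates of one list $[x]^j[y]^k$, where $j,k\ge1$, and $j=1$ or $k=1$. If $k\ge2$, then $x$ is primitive, and if $j\ge2$, then $y$ is primitive. If $j\ge2$ and $\abs y\le\abs x$, then $j=2$ and $x$ is primitive.
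\end{corollary}

\begin{proof}
The first claim is Theorem \ref{th:main} with $n=r=2$. If $k\ge2$, then the set $\{[x],[x][y]^k\}$ is not triangular, so $[x]$ is not a $2$-witness. The case $j\ge2$ is symmetric. For the last claim, write $x=t^e$ with $t$ primitive, and $t^{je}y=z^\ell$ with $\ell\ge2$. The words $t$ and $z$ do not commute, since $x$ and $y$ do not. The Periodicity lemma gives
$je\abs t<\abs t+\abs z\le\abs t+(j+1)e\abs t/2$, that is, $(j-1)e<2$. \qed
\end{proof}

The next theorem shows that the conclusion of Theorem \ref{th:main} cannot be strengthened, and that the threshold cannot be lowered. To prescribe lists before the code is chosen, we view the code as the image of an alphabet under an injective morphism.

\begin{theorem}\label{th:converse}
Let $2\le r\le n$.
\begin{enumerate}[A.]
\item Let $\{w_1,\dots,w_m\}$ be a triangular set of words over an alphabet $A$ of size $n$, and let $\ell_1,\dots,\ell_m\ge2$. There is an injective morphism $h$ on $A^*$ such that $h(A)$ has rank $r$, each $h(w_i)$ has exponent $\ell_i$, and $h(w)$ is primitive for every primitive $w$ that is not conjugate with any $w_i$.
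\item There is a code of size $n$ and rank $r$ with infinitely many pairwise non-conjugate $(n-r+1)$-witnesses in which no entry occurs exactly once.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part A.} We compose morphisms of a kind used in \cite{saarela}. Let $x\in A$, let $u\in A^*$ avoid $x$, and let $\ell\ge2$. Let $g$ map $x$ to $(xu)^{\ell-1}x$ and fix the other letters. Images of distinct letters start with distinct letters, so $g$ is injective. Its incidence matrix has determinant $\ell$, and $g(xu)=(xu)^\ell$.

We claim that $g(w)$ is primitive if $w$ is primitive and not conjugate with $xu$. This is clear if $w$ avoids $x$. Otherwise, after a conjugation,
\[ w=(xu)^{m_1}xt_1\cdots(xu)^{m_p}xt_p, \]
where $p\ge1$, $m_i\ge0$, and each $t_i$ avoids $x$ and differs from $u$. Cutting before each $x$ shows that a word of this form determines the sequence of pairs $(m_i,t_i)$, and that it is primitive if and only if this sequence is. The morphism $g$ only replaces each $m_i$ with $\ell m_i+\ell-1$. This replacement is injective, which proves the claim.

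Let $w_1,\dots,w_m$ be a triangular enumeration. We may assume $w_i=x_iu_i$. Let $g_i$ be the above morphism for $x_i$, $u_i$ and $\ell_i$, and put $h'=g_1\circ\dots\circ g_m$. For $j>i$, the morphism $g_j$ fixes $w_i$. For $j<i$, it preserves the number of occurrences of $x_i$. Hence $h'(w_i)$ is the $\ell_i$-th power of a word containing $x_i$ once, and its exponent is $\ell_i$.

Conversely, let $w$ be primitive and $h'(w)$ imprimitive. Take the largest $i$ such that $g_i\circ\dots\circ g_m(w)$ is imprimitive. By the claim, $w'=g_{i+1}\circ\dots\circ g_m(w)$ is conjugate with $w_i$. Every letter of $w$ occurs in $w'$, so $w$ avoids all $x_j$ with $j>i$. Therefore $w=w'$.

It remains to adjust the rank. Let $f$ map $A$ bijectively onto the code
\[ \{a^jb \mid 0\le j\le n-r+1\}\cup\{c_1,\dots,c_{r-2}\} \]
over $r$ letters. In $f(w)$, the code words end exactly at the letters other than $a$. Consequently, any root of $f(w)$ is the image of a root of $w$, and $f$ preserves exponents. Put $h=f\circ h'$. The incidence matrix of $h'$ is invertible and that of $f$ has rank $r$, so $h(A)$ has rank $r$.

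\smallskip
\noindent\emph{Part B.} Let $\ell=n-r+1$ and
\[ X=\{a^\ell\}\cup\{a^iba^{\ell-1-i}\mid 0\le i<\ell\}\cup\{c_1,\dots,c_{r-2}\}. \]
This is a prefix code of size $n$ over $r$ letters, and its Parikh vectors span a space of dimension $r$. For $k\ge2$, let $z=ba^{k\ell-1}ba^{k\ell}$. Cutting $z^\ell$ into factors of length $\ell$ yields a list $\ws\in\lists X$ of length $2k\ell+1$. Both letters $b$ of the $j$-th copy of $z$ stand at positions congruent to $j$ modulo $\ell$, counting from zero. Hence each $a^iba^{\ell-1-i}$ occurs exactly twice in $\ws$, and $a^\ell$ occurs $2(k-1)\ell+1\ge3$ times. A list of odd length in which some entry occurs exactly twice is primitive. \qed
\end{proof}

Since codes with at least two words have rank at least two, Theorem \ref{th:main} and the last example with $r=2$ answer the question from \cite{saarela}.

\begin{corollary}
Let $w$ be a primitive word over $n\ge2$ letters, none of which occurs in $w$ exactly once, and let $h$ be an injective morphism. Then the exponent of $h(w)$ is at most $n-1$. The bound is attained for every $n\ge2$.
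\end{corollary}

We now turn to the two results used in the proof of Theorem \ref{th:main}. Section \ref{sec:bundles} moves the problem to a graph and explains the role of the defect. Section \ref{sec:slide} proves the main inequality, and Section \ref{sec:edge} applies it. Section \ref{sec:biinfinite} deals with bi-infinite words.

\section{Bundles and the main idea}\label{sec:bundles}

The \emph{flower graph} $\Gamma$ of $X$ has a central vertex $o$ and, for each $x\in X$, a directed cycle through $o$ labelled by $x$. The edges of this cycle are denoted by $(x,0),\dots,(x,\abs x-1)$, and different cycles share only $o$. Every vertex other than $o$ has one incoming and one outgoing edge. The sets $E$ of edges and $V$ of vertices satisfy $\abs E-\abs V=n-1$. For $F\subseteq E$, let $\ini F$ and $\ter F$ be the sets of initial and terminal vertices of the edges in $F$.

\begin{definition}
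A \emph{bundle} is a nonempty set of edges of $\Gamma$ with a common label. A nonempty finite family of bundles $(E_s)_{s\in S}$ is called
\begin{itemize}
\item \emph{closed} if $\{\ini E_s\mid s\in S\}=\{\ter E_s\mid s\in S\}$;
\item \emph{periodic} if $S$ is a union of orbits of periodic words and, for every $s\in S$, the label of $E_s$ is the first letter of $s$ and $\ter E_s=\ini E_{\tau s}$.
\end{itemize}
\end{definition}

A periodic family is closed. The next lemma is the only step in the proof of Theorem \ref{th:main} that requires $X$ to be a code.

\begin{lemma}\label{lem:family}
Let $\W$ be a nonempty finite set of pairwise non-conjugate $\ell$-witnesses of a code $X$. There is a periodic family $(E_s)_{s\in S}$ such that $\abs{E_s}\ge\ell$ for all $s$, and such that, for each edge $(x,i)$, the number of indices $s$ with $(x,i)\in E_s$ is the number of occurrences of $x$ in $\W$.
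\end{lemma}

\begin{proof}
Let $C$ be the set of all conjugates of lists from $\W$. As these lists are primitive and pairwise non-conjugate, the occurrences of $x$ in $\W$ correspond bijectively to the lists $\us\in C$ with $\hd\us=x$. The map $\us\mapsto(\concat\us)^\omega$ is injective on $C$. Indeed, if two lists have the same image, then their concatenations commute. The lists then commute because $X$ is a code, and they are equal because they are primitive.

Each list in $\W$ defines a closed walk in $\Gamma$. The steps of these walks correspond to the pairs $(\us,i)$ with $\us\in C$ and $0\le i<\abs{\hd\us}$. The step $(\us,i)$ uses the edge $(\hd\us,i)$, and we call $\tau^i((\concat\us)^\omega)$ its \emph{future}. Let $S$ be the set of all futures, and let $E_s$ consist of the edges used by the steps with future $s$. Consecutive steps have futures $s$ and $\tau s$, so the family is periodic.

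Since $\tau$ is injective on periodic words, the first paragraph shows that a step is determined by its edge and its future. This gives the claim about occurrences. Finally, a walk labelled by $z^e$ with $z$ primitive has $e$ steps with future $s$ for every $s$ in the orbit of $z^\omega$. Hence $\abs{E_s}\ge\ell$. \qed
\end{proof}

The \textbf{main idea}, following \cite{LW}, is to collapse each bundle to a single edge, one bundle at a time, and to compare the number of edges lost with the number of vertices lost. The total difference cannot exceed the defect.

We set up the counting for any finite family $(A_s)_{s\in S}$ of nonempty subsets of a finite set $U$. For $R\subseteq S$, the \emph{$R$-classes} are the classes of the finest equivalence on $U$ under which each $A_t$, $t\in R$, lies in a single class. The \emph{cost} of $s$ after $R$ is
\[ \kappa(s\mid R)=(\text{the number of $R$-classes that meet $A_s$})-1. \]
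This is the decrease in the number of classes when $s$ is added to $R$. It does not increase when $R$ grows, and $\kappa(s\mid\emptyset)=\abs{A_s}-1$. For a strict linear order $\prec$ on $S$ and for $T\subseteq S$, put
\[ K(T,\prec)=\sum_{s\in T}\kappa(s\mid\{t : t\prec s\}). \]
Then $K(S,\prec)$ is $\abs U$ minus the number of $S$-classes, whatever the order.

Given a family of bundles, we write $\kappa$ and $K$ for these quantities for the sets $E_s\subseteq E$. We add the superscript $\ini$ or $\ter$ when they are computed for the sets $\ini E_s\subseteq V$ or $\ter E_s\subseteq V$.

\begin{lemma}\label{lem:defect}
For a closed family, any order $\prec$ and any $T\subseteq S$, both $K^{\ini}(T,\prec)$ and $K^{\ter}(T,\prec)$ lie between $K(T,\prec)-d$ and $K(T,\prec)$.
\end{lemma}

\begin{proof}
The initial vertices of the edges of one $R$-class lie in one $R$-class of vertices. Hence $\kappa^{\ini}(s\mid R)\le\kappa(s\mid R)$, and similarly for $\ter$. This proves the upper bound, and shows that it is enough to prove the lower bound for $T=S$.

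As the family is closed, the sets $\ini E_s$ and the sets $\ter E_s$ define the same $S$-classes of vertices. The $S$-classes of edges and of vertices therefore form a labelled quotient graph $G$ of $\Gamma$. If $G$ has $e$ edges and $g$ vertices, then
\[ K(S,\prec)-K^{\ini}(S,\prec)=(\abs E-e)-(\abs V-g)=n-(e-g+1), \]
and the same holds for $\ter$. It remains to show $r\le e-g+1$.

Let $\bar o$ be the class of $o$. If two vertices other than $o$ lie in $\ini E_s$, then their unique outgoing edges both lie in $E_s$. Thus every vertex of $G$ other than $\bar o$ has exactly one outgoing edge, and $\bar o$ has $e-g+1$ outgoing edges. A walk from $\bar o$ to its first return to $\bar o$ is determined by its first edge. The set $Y$ of labels of such walks therefore has at most $e-g+1$ elements. Every $x\in X$ labels a closed walk at $\bar o$, so $X\subseteq\gen Y$. \qed
\end{proof}

We shall also need that postponing the elements of $T$ does not increase their total cost. By the label of $s$ we mean the label of $E_s$.

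\begin{lemma}\label{lem:exchange}
Let $T\subseteq S$, and let $\prec_1$ and $\prec_2$ be linear orders on $S$. Assume that $t\prec_1s$ implies $t\prec_2s$ whenever $s\in T$ and $t\notin T$ have the same label. Then $K(T,\prec_2)\le K(T,\prec_1)$.
\end{lemma}

\begin{proof}
Bundles with different labels are disjoint, so each label can be treated separately. Transform $\prec_1$ into $\prec_2$ by exchanging adjacent elements, each time a pair on which the two orders disagree. An exchange affects only the costs of the two elements. It preserves their sum, and it does not increase the cost of the postponed one. If exactly one of the two elements lies in $T$, then it is the postponed one by assumption. Hence no exchange increases the total cost of~$T$. \qed
\end{proof}

\section{Sliding the orbits}\label{sec:slide}

Put $\beta=\abs\Sigma+1$, and identify the letters with the digits $0,\dots,\beta-2$. A \emph{height} is either of the two functions
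\[ v(a_0a_1a_2\cdots)=\pm\sum_{i\ge0}a_i\beta^{-i} \]
on right infinite words. A height is injective, and
\begin{equation}\label{eq:expand}
v(\tau s)-v(\tau t)=\beta\,(v(s)-v(t))
\end{equation}
whenever $s$ and $t$ start with the same letter.

Ordering $S$ by height is just ordering it lexicographically. This is sufficient when $S$ is a single orbit, since the shift then leads from any element to any other. With several orbits, the high and the low elements that we want to compare may lie in different orbits. The remedy is to add a separate constant to the height on each orbit. The resulting order is no longer preserved by the shift, but two given orbits can pass each other in one direction only, and Lemma \ref{lem:exchange} controls the effect.

\begin{lemma}\label{lem:slide}
Let $(E_s)_{s\in S}$ be a periodic family, and let $p$ and $q$ lie in the same orbit $Z\subseteq S$. Let $v$ be a height, and let $c\colon S\to\mathbb R$ be constant on each orbit and zero on $Z$. If $p=q$, assume moreover that $c\ge0$. Put $H=v+c$ and
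\[ P=\{t\in S\setminus\{p\} : H(t)\le H(p)\},\qquad Q=\{t\in S : H(t)<H(q)\}. \]
Then $\kappa(q\mid Q)-\kappa(p\mid P)\le d$.
\end{lemma}

\begin{proof}
Let $j\ge1$ be least such that $\tau^jp=q$, and put
\[ T=\{p,\tau p,\dots,\tau^{j-1}p\}\cup\{s\in S : c(s)<0\}. \]
We first choose linear orders $\prec$ and $\prec'$ on $S$, along both of which $H$ is nondecreasing, such that
\begin{equation}\label{eq:difference}
\kappa(q\mid Q)-\kappa(p\mid P)=K(\tau T,\prec)-K(T,\prec').
\end{equation}
Call two elements \emph{tied} if they have the same value of $H$. Distinct elements of $Z$ are never tied.

If $p\ne q$, let $\prec$ and $\prec'$ be one and the same order, in which $q$ is the first of the elements tied with $q$, and $p$ is the last of those tied with $p$. The set $\tau T$ arises from $T$ by replacing $p$ with $q$, which gives \eqref{eq:difference}. If $p=q$, then $T=\tau T=Z$. Let $p$ be the first of the elements tied with it in $\prec$, and obtain $\prec'$ by making it the last of them. The other elements of $Z$ keep their sets of predecessors, and \eqref{eq:difference} holds again.

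Define a third order by $t\prec^\tau s\iff\tau t\prec\tau s$. Let $s\in T$ and $t\notin T$ have the same label, and let $t\prec's$. Then $H(t)\le H(s)$ and $c(s)\le0\le c(t)$. By \eqref{eq:expand},
\[ H(\tau s)-H(\tau t)=\beta\,(H(s)-H(t))+(\beta-1)(c(t)-c(s)). \]
Both summands are nonnegative. They are not both zero, since $v(s)\ne v(t)$. Hence $t\prec^\tau s$, and Lemma \ref{lem:exchange} yields $K(T,\prec^\tau)\le K(T,\prec')$.

Finally, $\tau$ permutes $S$ and $\ter E_s=\ini E_{\tau s}$, so $K^{\ini}(\tau T,\prec)=K^{\ter}(T,\prec^\tau)$. Using Lemma \ref{lem:defect} twice, we obtain
\[ K(\tau T,\prec)-d\le K^{\ini}(\tau T,\prec)=K^{\ter}(T,\prec^\tau)\le K(T,\prec^\tau)\le K(T,\prec'). \]
The claim follows from \eqref{eq:difference}. \qed
\end{proof}

\section{The edge covered once}\label{sec:edge}

In this section, $X$ need not be a code.

\begin{theorem}\label{th:edge}
Let $X$ have defect $d$, and let $(E_s)_{s\in S}$ be a periodic family with $\abs{E_s}\ge d+2$ for all $s\in S$. Then some edge of $\Gamma$ belongs to $E_s$ for exactly one $s\in S$.
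\end{theorem}

Assume, throughout the section, that there is no such edge. We reach a contradiction in two steps.

\subsubsection{Choosing an end block.}
We first find elements whose cost can be made both zero and as large as possible. This step plays the role of the up-down lemma of~\cite{LW}.

\begin{lemma}\label{lem:block}
There is a set $B\subseteq S$ with $\abs B\ge2$ such that all $s\in B$, with at most one exception, satisfy
\begin{equation}\label{eq:inner}
\kappa(s\mid B\setminus\{s\})=0\qquad\text{and}\qquad\kappa(s\mid S\setminus B)=\abs{E_s}-1.
\end{equation}
\end{lemma}

\begin{proof}
Consider the bipartite graph whose nodes are the elements of $S$ and of $\bigcup_sE_s$, with a link between $s$ and $e$ whenever $e\in E_s$. By our assumptions, every node has degree at least two. Choose a block $\mathcal B$ containing at most one cut node (see the Appendix). It is neither an isolated node nor a single link, since there is no node of degree less than two. So it is $2$-connected. The set $B$ of its nodes from $S$ has at least two elements, because $\mathcal B$ contains a cycle.

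Let $s\in B$ not be a cut node. Then all links at $s$ belong to $\mathcal B$. The block stays connected when $s$ is removed, so $E_s$ lies in a single $(B\setminus\{s\})$-class. This is the first equality. Suppose that two distinct elements of $E_s$ lie in one $(S\setminus B)$-class. They are then joined by a path whose nodes from $S$ lie outside $B$. Adding $s$, we get a cycle that shares a link with $\mathcal B$ but is not contained in $\mathcal B$, which is impossible. This proves the second equality. \qed
\end{proof}

Fix such a set $B$, and call its elements satisfying \eqref{eq:inner} \emph{inner}.

\subsubsection{Concluding the proof by sliding.}
It is enough to find $v$, $c$, $p$ and $q$ as in Lemma \ref{lem:slide} such that
\begin{enumerate}[(a)]
\item $p$ is inner and maximizes $H$ on $B$; and
\item either $q$ is inner and minimizes $H$ on $B$, or $q$ minimizes $H$ on $S$.
\end{enumerate}
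Indeed, (a) gives $P\supseteq B\setminus\{p\}$, so $\kappa(p\mid P)=0$. By (b), either $q$ is inner and $Q\subseteq S\setminus B$, or $Q$ is empty. In both cases $\kappa(q\mid Q)=\abs{E_q}-1\ge d+1$, contradicting Lemma \ref{lem:slide}.

\begin{proof}[of Theorem \ref{th:edge}]
Fix a height $v$. For an orbit $Z$, let $m_Z$ be its lowest element. If $Z$ meets $B$, let $t_Z$ and $b_Z$ be the highest and the lowest element of $Z\cap B$. Replacing $v$ with $-v$ exchanges $t_Z$ and $b_Z$.

\smallskip
\noindent\emph{Case 1}: Every orbit meets $B$ at most once.\\
The highest and the lowest element of $B$ are distinct, so one of them is inner. Changing the sign of $v$ if necessary, assume that the highest element $p$ is inner, and put $q=p$. Let $c=v(p)-v(t_Z)$ on each orbit $Z$ that meets $B$, and $c=0$ elsewhere. Then $c\ge0$, $c$ vanishes on the orbit of $p$, and $H$ is constant on $B$. Hence (a) and (b) hold.

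\smallskip
\noindent\emph{Case 2}: Some orbit meets $B$ at least twice, and $t_Z$ and $b_Z$ are inner for every such orbit $Z$.\\
Among the orbits meeting $B$, choose $Z$ with the largest $v(t_Z)-v(b_Z)$. This value is positive, so $p=t_Z$ and $q=b_Z$ are distinct and inner. Let $c=v(q)-v(b_{Z'})$ on each orbit $Z'$ that meets $B$, and $c=0$ elsewhere. For $s\in Z'\cap B$ we have
\[ H(q)\le H(s)\le v(q)+v(t_{Z'})-v(b_{Z'})\le v(p)=H(p). \]
Hence (a) and (b) hold.

\smallskip
\noindent\emph{Case 3}: Some orbit $Z_0$ meets $B$ at least twice, and $t_{Z_0}$ or $b_{Z_0}$ is not inner.\\
Changing the sign of $v$ if necessary, assume that $b_{Z_0}$ is the exceptional element. Then $t_Z$ is inner for every orbit $Z$ meeting $B$. Among these orbits, choose $Z$ with the largest $v(t_Z)-v(m_Z)$. This value is positive, since it is positive for $Z_0$. So $p=t_Z$ and $q=m_Z$ are distinct. Let $c=v(q)-v(m_{Z'})$ on every orbit $Z'$. Then $q$ minimizes $H$ on $S$, and for $s\in Z'\cap B$ we have
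\[ H(s)\le v(q)+v(t_{Z'})-v(m_{Z'})\le v(p)=H(p). \]
Hence (a) and (b) hold in this case too. \qed
\end{proof}

The proof of Theorem \ref{th:main} is now complete.

\section{Additional notes on bi-infinite words}\label{sec:biinfinite}

An \emph{$X$-factorization} of a bi-infinite word $w=(w_m)_{m\in\mathbb Z}$ can be seen as a bi-infinite walk in $\Gamma$ whose $m$-th edge has label $w_m$. Its cuts are the times at which it visits~$o$, and two factorizations are \emph{disjoint} if they have no common cut.

The first claim of the next theorem answers the question from \cite{KM}: if a non-periodic word has $k$ pairwise disjoint $X$-factorizations, then $r\le n-k+1$. It is a counterpart for words of the non-cyclic dependence theorem of Shomroni and Ta Shma \cite{shomroni}. The second claim rests on Theorem \ref{th:edge}.

\begin{theorem}\label{th:biinfinite}
Let $X$ be a set of $n$ nonempty words of rank $r$, not necessarily a code. Every bi-infinite word with $n-r+2$ pairwise disjoint $X$-factorizations is periodic. Up to shift, there are at most $n$ such words.
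\end{theorem}

\begin{proof}
Let $w$ have $k=d+2$ pairwise disjoint factorizations. No two of them visit the same vertex at the same time, since they would then reach $o$ together. Their $m$-th edges therefore form a bundle $F_m$ of size $k$, and $V_m=\ini F_m=\ter F_{m-1}$ has size $k$ as well.

\smallskip
\noindent\emph{Periodicity.} Suppose that $w$ is not periodic, and let $N=2^{\abs V}$. For each $L\ge1$, there are integers
\[ -L-N\le i<i'\le-L\qquad\text{and}\qquad L\le j'<j \]
with $V_i=V_{i'}$ and $V_{j'}=V_j$. For $i\le m\le j$, put
\[ \sigma_m=w_m\cdots w_{j-1}\,(w_{j'}\cdots w_{j-1})^\omega, \]
so that $\sigma_{j'}=\sigma_j$. If $\sigma_i=\sigma_{i'}$, then $w_{-L}\cdots w_L$ has the period $i'-i\le N$. As $w$ is not periodic, we can fix $L$ for which $\sigma_i\ne\sigma_{i'}$, and a height $v$ with $v(\sigma_{i'})<v(\sigma_i)$.

Let $\prec$ order $\{i,\dots,j\}$ by increasing $v(\sigma_m)$, with ties broken by increasing~$m$. Then $i'\prec i$ and $j'\prec j$. Let $\lambda_m$ be the cost of $m$ after its predecessors in the family $(V_m)_{i\le m\le j}$. Since $V_i$ and $V_j$ repeat earlier sets, we have $\lambda_j=0$, and omitting $i$ or $j$ changes no other cost. The least element $q$ satisfies $i<q<j$ and $\lambda_q=k-1$.

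The family $(F_m)_{i\le m<j}$ is closed. On its indices, define $m\prec^\tau m'$ by $m+1\prec m'+1$. By \eqref{eq:expand}, the orders $\prec$ and $\prec^\tau$ agree on indices with the same label. Thus $K(T,\prec)=K(T,\prec^\tau)$ for $T=\{q,\dots,j-1\}$, and Lemma \ref{lem:defect} gives
\[ k-1=\sum_{m\in T}(\lambda_m-\lambda_{m+1})=K^{\ini}(T,\prec)-K^{\ter}(T,\prec^\tau)\le d, \]
a contradiction.

\smallskip
\noindent\emph{Counting.} For each word $w$ in question, choose $i<j$ such that $V_i=V_j$ and $j-i$ is a period of $w$. For $s$ in the orbit of $w_0w_1\cdots$, let $E_s$ be the union of the bundles $F_m$ with $i\le m<j$ and $w_mw_{m+1}\cdots=s$. This is a periodic family with bundles of size at least $d+2$. Say that $w$ \emph{uses} $x\in X$ if some edge of the cycle of $x$ lies in one of these bundles. Since the family is closed, every edge of that cycle then does.

Take finitely many such words, pairwise distinct up to shift. Their orbits are distinct, so their families together form a periodic family. By Theorem \ref{th:edge}, some $x\in X$ is used by exactly one of the words. Remove this word and repeat. The elements of $X$ obtained in this way are distinct, so there are at most $n$ words. \qed
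\end{proof}

Both constants are optimal for all $2\le r\le n$. Indeed, if a primitive list over a code has concatenation $z^\ell$, then its shifts by $0,\abs z,\dots,(\ell-1)\abs z$ are pairwise disjoint factorizations of $\cdots zzz\cdots$, by the first paragraph of the proof of Lemma~\ref{lem:family}. Part A of Theorem \ref{th:converse}, applied to the $n$ one-letter words with exponents $n-r+2$, therefore gives $n$ words with $n-r+2$ disjoint factorizations, and Part B gives infinitely many words with $n-r+1$ of them. In both constructions the primitive roots are pairwise non-conjugate.

\appendix

\section{Background results on words and graphs}

The following facts on words can be found in \cite[Chapter 1]{lothaire}. For nonempty words $u$ and $v$, the equalities $uv=vu$ and $u^\omega=v^\omega$ are equivalent, and they hold exactly when $u$ and $v$ are powers of the same primitive word. Conjugate words have the same exponent, and a primitive word of length $m$ has $m$ distinct conjugates. We use the Periodicity lemma \cite{FW} in its weak form: if $u^\omega$ and $v^\omega$ have a common prefix of length $\abs u+\abs v$, then $uv=vu$.

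For blocks, see \cite[Section 3.1]{diestel}. We speak of nodes and links of a finite simple undirected graph, to keep them apart from the vertices and edges of $\Gamma$. A \emph{cut node} is a node whose removal increases the number of components. A \emph{block} is a maximal connected subgraph that has no cut node of its own. It is an isolated node, a single link, or a $2$-connected graph. Every link and every cycle lies in exactly one block, and a node lying in two blocks is a cut node. The incidence graph of blocks and cut nodes is a forest whose leaves are blocks. Consequently, every nonempty graph has a block containing at most one cut node.

\end{document}
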